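\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\E}{\mathcal E}
\newcommand{\DE}{D\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Tt}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Sharp spherical inequalities]{Sharp entropy production inequalities for spherical Hellinger-Kantorovich gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inequality between the relative entropy and its production along spherical Hellinger-Kantorovich gradient flows. Kondratyev and Vorotnikov proved it on uniformly integrable sets of densities. Under their assumptions on the entropy, we prove a version valid for all densities. Its only loss is a factor equal to the overlap of the density with the equilibrium, and this factor is optimal. We then determine all $\varphi$-divergences with $\varphi''>0$ for which there is no loss. If $\varphi(0)<\infty$, this happens exactly when either the transport part or the reaction part of the production controls the entropy alone. For the power entropy of exponent $p$ in dimension $d$, the lossless inequality fails precisely when $1/2<p<1-1/d$. As an application, the flows converge exponentially at a rate independent of the initial data, after a delay logarithmic in the initial overlap.
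\end{abstract}
\maketitle

\noindent\textbf{MSC [2020] 26D10, 35Q84, 35B40, 49Q22}

\section{Introduction}

The Hellinger-Kantorovich distance \cite{CPSV,KMV,LMS} is the cost of turning one measure into another when mass can be moved, created and destroyed. Allowing only paths of probability measures gives the spherical Hellinger-Kantorovich distance \cite{LM}. Its gradient flows arise in population dynamics \cite{KV} and in sampling \cite{LLN}. Their long-time behaviour is governed by an inequality between the entropy and its production, and this paper asks when that inequality holds.

We work in the setting of Kondratyev and Vorotnikov \cite{KV}. Let $\Omega$ be a bounded connected Lipschitz domain in $\mathbb R^d$ or a flat torus $\mathbb T^d$. Fix $f\in C^1(\overline\Omega\times(0,\infty))$ and a probability density $m$ such that
\begin{gather}
f_u<0\quad\text{on }\overline\Omega\times(0,\infty),\label{h1}\\
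m>0,\qquad f(x,m(x))=0\quad\text{on }\overline\Omega,\label{h2}\\
E(x,u):=-\int_{m(x)}^u f(x,\xi)\,d\xi\quad\text{extends continuously to }\overline\Omega\times[0,\infty).\label{h3}
\end{gather}
By the implicit function theorem, $m\in C^1(\overline\Omega)$. A \emph{density} will mean a positive Lipschitz function on $\overline\Omega$ with integral $1$. Given a density $u$, we write $f$ for $f(x,u(x))$, $\nabla f$ for its full gradient, and $\bar f$ for $\int_\Omega uf\,dx$. The gradient flow of the \emph{relative entropy} $\E(u)=\int_\Omega E(x,u)\,dx$ is formally
\begin{equation}\label{flow}
\partial_tu=-\Div(u\nabla f)+u(f-\bar f)\ \text{ in }\Omega,\qquad u\frac{\partial f}{\partial\nu}=0\ \text{ on }\partial\Omega,\qquad u|_{t=0}=u^0.
\end{equation}
Along it $\partial_t\E=-\DE$, where the \emph{entropy production} has a transport part and a reaction part:
\[
\DE=\I+\Rr,\qquad \I(u)=\int_\Omega u|\nabla f|^2\,dx,\qquad \Rr(u)=\int_\Omega u(f-\bar f)^2\,dx=\min_{a\in\mathbb R}\int_\Omega u(f-a)^2\,dx.
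\]
An important special case is that of $\varphi$-divergences:
\begin{equation}\label{hom}
f(x,u)=-g\Big(\frac u{m(x)}\Big),\qquad g\in C^1(0,\infty),\quad g'>0,\quad g(1)=0.
\end{equation}
Here $E=m\,\varphi(u/m)$ with $\varphi(s)=\int_1^sg$, and \eqref{h3} says that $\varphi(0)<\infty$. The \emph{power entropies} correspond to $g(s)=(s^{p-1}-1)/(p-1)$, with $g=\log$ for $p=1$.

Three inequalities are in play:
\begin{gather}
\E(u)\le C\,\I(u),\label{inW}\\
\E(u)\le C\,\Rr(u),\label{inH}\\
\E(u)\le C\,\DE(u).\label{inS}
\end{gather}
They belong to the Wasserstein, spherical Hellinger (Fisher-Rao) and spherical Hellinger-Kantorovich flows, respectively. We call such an inequality \emph{global} if it holds with one constant for all densities. Either of the first two implies the third.

Inequality \eqref{inW} is a generalized log-Sobolev inequality, classically derived from displacement convexity \cite{CJMTU}. For $\varphi$-divergences, Carrillo, Chen, Huang, Huang and Wei \cite{CCHHW} characterized \eqref{inH} by a test on two-point densities. The main theorem of \cite{KV} states that, under \eqref{h1}--\eqref{h3}, inequality \eqref{inS} holds on every uniformly integrable set of smooth densities, with a constant depending on the set. Its proof relies on the analogous inequality for measures of arbitrary mass \cite{KV17}; see also \cite{KV20}. Mielke and Zhu \cite{MZ} proved that \eqref{inS} is global for the power entropies with $p\le1/2$ or $p\ge1-1/d$. We know of no earlier result deciding the remaining exponents.

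Our first result (Section \ref{s:ineq}) removes uniform integrability. Define the \emph{overlap}
\[
\mu(u)=\int_\Omega\min(u,m)\,dx=1-\tfrac12\|u-m\|_{L^1}.
\]
Under \eqref{h1}--\eqref{h3} alone, every density satisfies
\begin{equation}\label{main}
\mu(u)\,\E(u)\big(1+\E(u)\big)\le C\,\DE(u).
\end{equation}
Thus \eqref{inS} can only fail along sequences that tend to $0$ in measure. The dependence on both $\mu$ and $\E$ in \eqref{main} is optimal.

One would most like to delete the factor $\mu(u)$. We show that this is always possible for $d=1$. For every $d\ge2$ it is in general impossible, even for superlinear entropies. In Section \ref{s:global} we give a necessary and sufficient condition for \eqref{inS} to be global for a $\varphi$-divergence. When $\varphi(0)<\infty$, it turns out that \eqref{inS} is global only if \eqref{inW} or \eqref{inH} already is. In particular, the range of exponents found in \cite{MZ} is exact.

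Section \ref{s:appl} contains a convergence theorem for \eqref{flow}, an extension of the criterion to entropies with a potential, and examples. For an arbitrary dependence of $f$ on $x$ and $d\ge 2$ we prove \eqref{main}, but we do not obtain an explicit criterion for \eqref{inS} to be global. Remark \ref{r:drift} shows that such a criterion would have to involve the geometry of the drift.

Throughout, $d\pi=m\,dx$, and $C_P$ is the Poincar\'e constant of $\pi$:
\[
\frac12\iint(z(x)-z(y))^2\,d\pi(x)\,d\pi(y)\le C_P\int|\nabla z|^2\,d\pi.
\]
Integrals are over $\Omega$ unless stated otherwise. Positive constants $C,c$ depend only on $\Omega$ and $f$.

\section{Spherical inequality}\label{s:ineq}

\begin{theorem}\label{t:main}
Assume \eqref{h1}, \eqref{h2}, and either \eqref{h3} or \eqref{hom}. Then \eqref{main} holds for all densities. If $d=1$, then $\E(1+\E)\le C\,\I$ for all densities.
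\end{theorem}

Since $\mu(u_n)\to0$ if and only if $u_n\to0$ in measure, we obtain the following.

\begin{corollary}\label{c:main}
If $\DE(u_n)/\E(u_n)\to0$, then $u_n\to0$ in measure. Hence \eqref{inS} holds on every set of densities containing no sequence that converges to $0$ in measure.
\end{corollary}

A uniformly integrable set contains no such sequence, so this includes \cite[Theorem 2.1]{KV}; see Remark \ref{r:const} for densities that vanish somewhere.

The proof has two steps. We first bound the entropy by the pairing of $m-u$ with a truncation $z$ of $f$. As the masses are equal, any constant may be subtracted from $z$. We then use the common part $\min(u,m)$ of the two measures to compare the mean of $z$ under $u$ with its mean under $m$. As in \cite{KV,KV20}, the gradient is needed only where $u$ is not too small.

Write $w(x)=f(x,u(x))$ and set
\[
\delta=\min_{x\in\overline\Omega}f\big(x,\tfrac12m(x)\big)>0,\qquad
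\lambda=\min\big\{m(x)|f_u(x,s)|:\ x\in\overline\Omega,\ \tfrac12m(x)\le s\le2m(x)\big\}>0.
\]

\begin{lemma}\label{l:trunc}
There is $K\ge1$ such that for every density $u$ some Lipschitz function $z$ satisfies
\begin{equation}\label{trunc}
|z(x)-z(y)|\le|w(x)-w(y)|,\qquad m|\nabla z|^2\le2u|\nabla w|^2\ \text{a.e.},\qquad E(x,u)\le K(m-u)z.
\end{equation}
Under \eqref{h3} one can take $z=\min(w,\delta)$.
\end{lemma}

\begin{proof}
Assume \eqref{h3} and let $z=\min(w,\delta)$. The first property is clear. On $[w<\delta]$ we have $u>m/2$, and $E(x,u)\le(m-u)w$ by convexity. On $[w\ge\delta]$ we have $\nabla z=0$ a.e.\ and $u<m$, and convexity gives $E(x,u)\le(1-u/m)E(x,0)$. So \eqref{trunc} holds with $K=\max\big(1,\max_x E(x,0)/(\delta m(x))\big)$.

Assume \eqref{hom} instead. Put $r=u/m$ and $z=-\int_1^r\min(1,\sqrt t)\,g'(t)\,dt$. The first two properties are immediate. For $r\ge1$ we have $\varphi(r)\le(r-1)g(r)=(1-r)z$. For $r<1$,
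\[
\varphi(r)=\int_r^1(t-r)g'(t)\,dt\le(1-r)z,
\]
because $t-r\le(1-r)t\le(1-r)\sqrt t$ for $r\le t\le1$. So $K=1$ works.
\end{proof}

The next lemma compares the entropy with the Le Cam divergence $\Tt(u)=\int\frac{(u-m)^2}{u+m}\,dx$.

\begin{lemma}\label{l:lecam}
With $L=2+4/\lambda$, every density satisfies
\[
2(1-\mu(u))^2\le\Tt(u)\le L\,\frac{\E(u)}{1+\E(u)}.
\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy-Schwarz. For $m/2\le s\le2m$, Taylor's formula gives $E(x,s)\ge\lambda(s-m)^2/(2m)$. By convexity, $E(x,s)\ge\lambda|s-m|/4$ for all other $s$. Hence $\Tt\le4\E/\lambda$. Since also $\Tt\le2$, we get $\Tt(1+\E)\le L\E$.
\end{proof}

\begin{lemma}\label{l:poinc}
For every density $u$, Lipschitz function $z$ and $k\in\mathbb R$,
\[
\mu(u)\int(m+u)(z-k)^2\,dx\le3\int u(z-k)^2\,dx+4C_P\int m|\nabla z|^2\,dx.
\]
\end{lemma}

\begin{proof}
Integrate $(z(x)-k)^2\le2(z(x)-z(y))^2+2(z(y)-k)^2$ against $m(x)\min(u(y),m(y))\,dx\,dy$. Bound the minimum by $m(y)$ in the first term on the right and by $u(y)$ in the second. This gives
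\[
\mu(u)\int m(z-k)^2\,dx\le4C_P\int m|\nabla z|^2\,dx+2\int u(z-k)^2\,dx.
\]
Add $\mu(u)\int u(z-k)^2\,dx$ and use $\mu(u)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $z$ from Lemma \ref{l:trunc}. For any constant $k$,
\[
\E\le K\int(m-u)(z-k)\,dx\le K\,\Tt^{1/2}\Big(\int(m+u)(z-k)^2\,dx\Big)^{1/2}.
\]
By Lemma \ref{l:lecam},
\begin{equation}\label{key}
\E(1+\E)\le K^2L\int(m+u)(z-k)^2\,dx\qquad(k\in\mathbb R).
\end{equation}
Choose $k=\int uz\,dx$. By \eqref{trunc},
\[
\int u(z-k)^2\,dx=\frac12\iint u(x)u(y)(z(x)-z(y))^2\,dx\,dy\le\Rr,\qquad\int m|\nabla z|^2\,dx\le2\I.
\]
Lemma \ref{l:poinc} now yields
\begin{equation}\label{explicit}
\mu\,\E(1+\E)\le K^2L\,(3\Rr+8C_P\I).
\end{equation}
If $d=1$, then $\sup|z-k|\le\int|z'|\,dx\le C\sqrt\I$, and the last claim follows from \eqref{key}.
\end{proof}

\begin{remark}\label{r:const}
Under \eqref{h3} the proof applies unchanged to nonnegative Lipschitz $u$. One takes $\I$ and $\Rr$ over $[u>0]$ and sets $z=\delta$ on $[u=0]$. Under \eqref{hom} we have $K=1$ and $\lambda=\min_{[1/2,2]}g'$, so \eqref{explicit} depends on $\Omega$, $d$ and $m$ only through $C_P$.
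\end{remark}

\section{Global inequality}\label{s:global}

In this section $d\ge2$ and $f$ has the form \eqref{hom}. Put
\[
r=\frac um,\qquad G(s)=\int_1^s\sqrt t\,g'(t)\,dt,\qquad
\kappa(s)=\begin{cases}s^{2/d-1},&d\ge3,\\ 1/\log s,&d=2.\end{cases}
\]
For large $s$, $\kappa(s)$ is the order of the capacity of a ball of volume $1/s$. We have
\[
\E=\int\varphi(r)\,d\pi,\qquad\I=\int|\nabla G(r)|^2\,d\pi,\qquad\Rr=\min_{b\in\mathbb R}\int r(g(r)-b)^2\,d\pi,
\]
and
\begin{equation}\label{gG}
\sqrt t\,(g(s)-g(t))\le G(s)-G(t)\qquad(0<t\le s).
\end{equation}
Consider the conditions
\begin{gather}
\liminf_{s\to\infty}\frac{\kappa(s)G(s)^2}{g(s)}>0,\tag{W}\label{W}\\
g(\infty)<\infty\quad\text{and}\quad\liminf_{\eps\to0}\eps\,g(\eps)^2>0.\tag{H}\label{H}
\end{gather}

\begin{theorem}[Dichotomy]\label{t:dich}
Assume $\varphi(0)<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] inequality \eqref{inS} is global;
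\item[(b)] at least one of \eqref{inW} and \eqref{inH} is global;
\item[(c)] at least one of \eqref{W} and \eqref{H} holds.
\end{enumerate}
Moreover, \eqref{inW} is global if and only if \eqref{W} holds, and \eqref{inH} is global if \eqref{H} holds.
\end{theorem}

Behind this is a criterion that also covers $\varphi(0)=\infty$. Set
\[
N(\eps,s)=\eps\,(g(s)-g(\eps))^2+\kappa(s)(G(s)-G(\eps))^2.
\]

\begin{theorem}[Two-level criterion]\label{t:two}
Inequality \eqref{inS} is global if and only if
\begin{equation}\label{Q}
\liminf_{\eps\to0,\ s\to\infty}\ \frac{N(\eps,s)}{g(s)+\varphi(\eps)}>0.
\end{equation}
\end{theorem}

In words, it suffices to test \eqref{inS} on one spike of height $s$ over a background of height $\eps$. This parallels the two-point test of \cite{CCHHW}. Testing Sobolev-type inequalities on capacitary profiles is an idea of Maz'ya \cite{Maz}; see also \cite{BR}. We first prove a lower bound for the cost of concentration, and then construct the spikes.

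\begin{lemma}\label{l:sob}
Let $u=rm$ be a density, and let $h$ be Lipschitz with $\pi[h=0]\ge1/2$. Then
\[
\int h^2\,d\pi+\int_{[r\ge e]}r\kappa(r)h^2\,d\pi\le C\int|\nabla h|^2\,d\pi.
\]
\end{lemma}

\begin{proof}
The Poincar\'e inequality gives $\frac12\int h^2\,d\pi\le C_P\int|\nabla h|^2\,d\pi$. So it suffices to bound the second integral by a constant when $\|h\|_{H^1}=1$. For $d\ge3$, the H\"older and Sobolev inequalities give $\int r^{2/d}h^2\,d\pi\le\|h\|^2_{L^{2d/(d-2)}(\pi)}\le C$. For $d=2$, Trudinger's inequality \cite{Tru} states that $\int e^{ch^2}\,d\pi\le C$. On $[r\ge e]$, Young's inequality $ab\le a\log a+e^b$ with $a=r/\log r$ and $b=ch^2$ gives $c\,r\kappa(r)h^2\le r+e^{ch^2}$. Integrate.
\end{proof}

\begin{lemma}\label{l:spike}
Let $x_0\in\overline\Omega$, $0<\eps\le1/2$ and $s\ge s_*$, where $s_*$ depends only on $\Omega$ and $m$. There is a density $u=rm$ such that $r=\eps$ outside a ball centred at $x_0$ of radius at most $Cs^{-1/(2d)}$ and, with $\Gamma=G(s)-G(\eps)$,
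\begin{gather*}
\I(u)\le C\kappa(s)\Gamma^2,\qquad\Rr(u)\le\eps\,(g(s)-g(\eps))^2+C\kappa(s)\Gamma^2,\\
\E(u)\ge\tfrac14\big(g(s)+\varphi(\eps)\big)-C\sqrt{\kappa(s)}\,\Gamma.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\tau=1/2$ if $d\ge3$ and $\tau=s^{-1/4}$ if $d=2$. Define $\chi=1$ on $[0,\tau]$, $\chi(y)=\log y/\log\tau$ on $[\tau,1]$, and $\chi=0$ on $[1,\infty)$. For $R>0$ define $r\in[\eps,s]$ by
\[
G(r(x))=G(\eps)+\Gamma\,\chi(|x-x_0|/R).
\]
The mass $\int r\,d\pi$ is continuous in $R$ and tends to $\eps$ as $R\to0$. As $\Omega$ is Lipschitz, it is at least $cs(\tau R)^d$ while $\tau R\le1$. Hence it equals $1$ for some $R\le C\tau^{-1}s^{-1/d}$. Fix this $R$ and let $B=\Omega\cap B(x_0,R)$. Then $R\le Cs^{-1/(2d)}$ and $\pi(B)\le C\kappa(s)$. We choose $s_*$ so large that $\pi(B)\le1/4$.

Integration in polar coordinates gives $\I\le C\Gamma^2R^{d-2}/\log(1/\tau)\le C\kappa(s)\Gamma^2$. By \eqref{gG}, $r(g(s)-g(r))^2\le\Gamma^2$. Taking $b=g(s)$ we obtain $\Rr\le\eps(g(s)-g(\eps))^2+\pi(B)\Gamma^2$.

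Finally let $t=1/(4\pi(B))$. Since $s\pi(B)\ge\int_Br\,d\pi\ge1/2$, we have $1\le t\le s$ and $\int_B(r-t)_+\,d\pi\ge1/4$. As $\varphi(r)\ge g(t)(r-t)_+$, it follows that $\E\ge\frac14(\varphi(\eps)+g(t))$. By \eqref{gG}, $g(t)\ge g(s)-\Gamma/\sqrt t\ge g(s)-C\sqrt{\kappa(s)}\,\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Suppose that $N=o(g(s)+\varphi(\eps))$ along a sequence with $\eps\to0$ and $s\to\infty$. Since $g(s)+\varphi(\eps)$ is bounded away from $0$, also $\sqrt N=o(g(s)+\varphi(\eps))$. The densities of Lemma \ref{l:spike} satisfy $\DE\le CN$ and $\E\ge\frac14(g(s)+\varphi(\eps))-C\sqrt N$. So $\DE=o(\E)$.

Conversely, assume $g(s)+\varphi(\eps)\le CN(\eps,s)$ for $\eps\le\eps_0<1$ and $s\ge s_0\ge e$. By Theorem \ref{t:main} it suffices to consider densities with $\mu\le\min(\eps_0/2,1/(4s_0))$. Let $\eps$ be a median of $r$ with respect to $\pi$. Then $\frac12\min(\eps,1)\le\mu$, so $\eps\le\eps_0$. Lemma \ref{l:sob}, applied to the positive and negative parts of $G(r)-G(\eps)$, gives
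\begin{equation}\label{med}
\int(G(r)-G(\eps))^2\,d\pi+\int_{[r\ge e]}r\kappa(r)(G(r)-G(\eps))^2\,d\pi\le C\I.
\end{equation}
Let $b=\int rg(r)\,d\pi$. On the set $[r\ge\eps]$, of measure at least $1/2$, \eqref{gG} gives
\[
\sqrt\eps\,|b-g(\eps)|\le\sqrt r\,|b-g(r)|+G(r)-G(\eps).
\]
Squaring and integrating, we find $\eps(b-g(\eps))^2\le C\,\DE$.

Let $S=[r\ge s_0]\cap[(g(r)-b)^2\le4\Rr]$. By Chebyshev's inequality for the measure $r\,d\pi$,
\[
\int_Sr\,d\pi\ge1-\tfrac14-s_0\mu\ge\tfrac12.
\]
Hence, by \eqref{med}, $r$ takes on $S$ a value $s$ with $\kappa(s)(G(s)-G(\eps))^2\le C\I$. For this value,
\[
\eps(g(s)-g(\eps))^2\le2\eps(b-g(\eps))^2+8\Rr\le C\,\DE.
\]
Thus $N(\eps,s)\le C\,\DE$, and so $g(s)+\varphi(\eps)\le C\,\DE$. In particular $\DE\ge c$.

It remains to bound the entropy. Pointwise,
\[
\varphi(r)\le\varphi(\eps)+r\,g(r)_++\eps|g(\eps)|+|G(r)-G(\eps)|.
\]
For $r\ge\eps$ this follows from $\varphi(r)\le\varphi(\eps)+(r-\eps)g(r)$. For $r<\eps$ it follows from
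\[
\varphi(r)=\varphi(\eps)+(\eps-r)|g(\eps)|+\int_r^\eps(t-r)g'(t)\,dt
\]
and $t-r\le\sqrt t$. Now $\int r\,g(r)_+\,d\pi\le b_++\sqrt\Rr\le g(s)+3\sqrt\Rr$ and $\eps|g(\eps)|\le\sqrt{N(\eps,s)}$. Together with \eqref{med}, this gives $\E\le g(s)+\varphi(\eps)+C\sqrt{\DE}\le C\,\DE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dich}]
Here $\delta=-g(1/2)$. Put $y=\max(g(r),-\delta)$. This is $-z$ in Lemma \ref{l:trunc}, so
\[
\varphi(r)\le K(r-1)y,\qquad|\nabla y|^2\le2|\nabla G(r)|^2.
\]

\emph{Step 1: \eqref{W} implies \eqref{inW}.} There is $s_0\ge e$ such that $g(s)\le C\kappa(s)(G(s)-G(2))^2$ for $s\ge s_0$. Since $\pi[r\le2]\ge1/2$, Lemma \ref{l:sob} with $h=(G(r)-G(2))_+$ yields
\begin{equation}\label{tail}
\int_{[r>s_0]}rg(r)\,d\pi\le C\I.
\end{equation}
Let $y_0=\min(y,g(s_0))$ and $k=\int y_0\,d\pi$. Then $|y_0-k|\le g(s_0)+\delta$, and $\int(y_0-k)^2\,d\pi\le2C_P\I$. Since $\int(r-1)\,d\pi=0$,
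\[
\E\le K\int(r-1)(y-k)\,d\pi\le K\int_{[r\le s_0]}|r-1|\,|y_0-k|\,d\pi+C\int_{[r>s_0]}rg(r)\,d\pi.
\]
By Lemma \ref{l:lecam}, $\int_{[r\le s_0]}(r-1)^2\,d\pi\le(s_0+1)\Tt\le C\E$. With \eqref{tail} we get $\E\le C\sqrt{\E\I}+C\I$, which is \eqref{inW}.

\emph{Step 2: \eqref{inW} implies \eqref{W}.} If $\kappa(s)G(s)^2=o(g(s))$ along a sequence $s\to\infty$, then Lemma \ref{l:spike} with $\eps=1/2$ gives densities with $\I=o(g(s))$ and $\E\ge(\frac14-o(1))g(s)$.

\emph{Step 3: \eqref{H} implies \eqref{inH}.} Let $b=\int rg(r)\,d\pi$ and $k=\max(b,-\delta)$. By \eqref{key}, it suffices to show that
\[
(1+r)(y-k)^2\le Cr(g(r)-b)^2.
\]
Choose $\eps_0$ such that $\eps g(\eps)^2\ge c$ and $g(\eps)\le-2\delta$ for $\eps\le\eps_0$. For $r\ge\eps_0$ the claim holds because $|y-k|\le|g(r)-b|$. Let $r<\eps_0$, so that $y=-\delta$. If $b\le-\delta$, the left-hand side vanishes. Otherwise $b-g(r)\ge|g(r)|/2$, so $r(g(r)-b)^2\ge c/4$, while the left-hand side is at most $2(g(\infty)+\delta)^2$.

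\emph{Step 4: (a) implies (c).} Suppose that \eqref{W} and \eqref{H} both fail. We show that \eqref{Q} fails. Take $s_n\to\infty$ with $\kappa(s_n)G(s_n)^2=o(g(s_n))$.

If $g(\infty)<\infty$, there are $\eps_j\to0$ with $\eps_jg(\eps_j)^2\to0$. Choose $n_j\to\infty$ so fast that $\kappa(s_{n_j})G(\eps_j)^2\to0$. Then $N(\eps_j,s_{n_j})\to0$.

If $g(\infty)=\infty$, let $b_n=g(s_n)$ and $\omega(\eps)=\int_0^\eps|g|$. As $\varphi(0)<\infty$, we have $\eps|g(\eps)|\le\omega(\eps)\to0$ as $\eps\to0$. Put $\eps_n=\omega(1/b_n)/b_n$. For large $n$ we have $\eps_n\le1/b_n$, so $|g(\eps_n)|\le\omega(1/b_n)/\eps_n=b_n$. Consequently $|G(\eps_n)|\le|g(\eps_n)|\le b_n\le G(s_n)$, and
\[
N(\eps_n,s_n)\le4\,\omega(1/b_n)\,b_n+4\kappa(s_n)G(s_n)^2=o(b_n).
\]
In both cases Theorem \ref{t:two} shows that (a) fails.

Steps 1 and 3 show that (c) implies (b), and (b) trivially implies (a).
\end{proof}

\begin{remark}[Optimality of \eqref{main}]\label{r:sharp}
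For
\[
g_*(s)=\frac{s^2-1}{s^2+1}
\]
both $g_*$ and $G$ are bounded. Fix $\eps\le1/2$ and let $s\to\infty$ in Lemma \ref{l:spike}. Then $\mu\to\eps$, $\liminf\E\ge1/4$ and $\limsup\DE\le4\eps$. So $\mu$ in \eqref{main} cannot be replaced by any function of $\mu$ of larger order at $0$.

Next let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Put $g(s)=g_*(s)+\sum_{j\ge1}\theta(s-s_j)$, where $s_1=1$, $s_{j+1}\ge s_j+1$ and $j^2s_j\,\kappa(s_{j+1})\to0$. Then $j\le g(s_{j+1})\le j+1$ and $G(s_{j+1})\le C+j\sqrt{s_j+1}$, so $\kappa(s_{j+1})G(s_{j+1})^2\to0$. For fixed $\eps$, the spikes of height $s_{j+1}$ satisfy
\[
\mu\to\eps,\qquad\E\ge j/4-o(1),\qquad\DE\le\eps(j+2)^2+o(1).
\]
So the term $\mu\E^2$ is optimal too. This $g$ is unbounded and satisfies neither \eqref{W} nor \eqref{H}. Hence superlinear growth of the entropy does not make \eqref{inS} global, and the entropy bound assumed in \cite[Theorem 3.8]{KV} cannot simply be dropped.
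\end{remark}

\section{Applications}\label{s:appl}

\subsection{Spherical gradient flows}

In \cite[Theorem 3.9]{KV}, exponential convergence is proved when $f\to-\infty$ uniformly as $u\to\infty$, at a rate depending on a bound for $\E(u^0)$. In the other case treated there, the rate depends on $\|u^0\|_{L^\infty}$. For the Kullback-Leibler divergence, \cite{LLN,LSW} obtain rates independent of $m$ under a pointwise lower bound on $u^0/m$. Our rate depends on $f$, but it needs no growth condition and is the same for all initial data.

\begin{theorem}[Convergence to equilibrium]\label{t:flow}
Under the assumptions of Theorem \ref{t:main} there are $\gamma,C>0$, depending only on $\Omega$ and $f$, such that every positive classical solution of \eqref{flow} starting from a density $u^0$ satisfies
\begin{equation}\label{decay}
\frac{\E(u(t))}{1+\E(u(t))}\le\frac{\E(u^0)}{1+\E(u^0)}\,e^{-\gamma(t-t_0)_+},\qquad t_0=C\log\frac1{\mu(u^0)}.
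\end{equation}
In particular, for $t>t_0$,
\[
\E(u(t))\le\min\Big(\E(u^0)\,e^{-\gamma(t-t_0)},\ \frac1{e^{\gamma(t-t_0)}-1}\Big).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}, $F=\E/(1+\E)$ satisfies $F'\le-c\mu F$. So it suffices to prove that $\mu(u(t))\ge1/8$ for $t\ge t_0$. The overlap was used in \cite{KV17,KV20} to bound the mass from below. Here we need it to grow, and we work with a smoothed version. Let $\eta(a)=\min(1,a_+/\delta)$ and
\[
\Hh(u)=\int_\Omega\int_0^{u(x)}\eta(f(x,\xi))\,d\xi\,dx.
\]
The integrand equals $1$ for $\xi\le m/2$ and $0$ for $\xi\ge m$. Hence $\mu/2\le\Hh\le\mu$.

Put $\zeta=\eta(w)$ and $k=\int u\zeta\,dx$. Since $\eta$ is nondecreasing and $\delta^{-1}$-Lipschitz,
\begin{align*}
\Hh'&=\int u\nabla w\cdot\nabla\zeta\,dx+\frac12\iint u(x)u(y)(\zeta(x)-\zeta(y))(w(x)-w(y))\,dx\,dy\\
&\ge\delta\int u|\nabla\zeta|^2\,dx+\delta\int u(\zeta-k)^2\,dx.
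\end{align*}
As $\zeta=1$ on $[u\le m/2]$, we have $m|\nabla\zeta|^2\le2u|\nabla\zeta|^2$ a.e. Lemma \ref{l:poinc} therefore gives
\[
\Hh'\ge c\,\mu\int m(\zeta-k)^2\,dx\ge0.
\]
Suppose $\Hh\le1/8$, so that $\mu\le1/4$. Then $k\le\mu\le1/4$ and $\pi[\zeta=1]\ge1-2\mu\ge1/2$. Thus $\int m(\zeta-k)^2\,dx\ge9/32$ and $\Hh'\ge c\Hh$. We conclude that $\mu(u(t))\ge\min(\frac18,\frac12\mu(u^0)e^{ct})$, which proves the claim.
\end{proof}

The weak solutions constructed in \cite[Theorem 3.7]{KV} are bounded a.e.\ limits of positive classical solutions, and the initial data converge in the same sense. So they satisfy \eqref{decay} for a.a.\ $t$.

\begin{remark}
For $d\ge3$ the order of the delay $t_0$ is optimal. Take a torus of volume $1$ and $f=-g_*(u)$. Then \eqref{flow} reads $\partial_tu=\Delta P(u)+u(f-\bar f)$, where $P(s)=\int_0^stg_*'(t)\,dt$ is bounded and $|f-\bar f|\le2$. Let $u^0\ge R^d$ be smooth and equal to $R^d$ outside a small ball $B_R$, so that $\mu(u^0)\asymp R^d$. A classical solution exists by \cite[Lemma 3.5]{KV}. Take a cutoff $0\le\chi\le1$ vanishing on $B_R$ and equal to $1$ outside $B_{2R}$, with $\|\Delta\chi\|_{L^1}\le CR^{d-2}$. Then
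\[
\frac d{dt}\int u\chi\,dx\le CR^{d-2}+2\int u\chi\,dx,
\]
whence $\mu(u(t))\le CR^{d-2}e^{2t}$. By Lemma \ref{l:lecam}, $\E(u(t))\ge c$ up to time $\frac{d-2}{2d}\log(1/\mu(u^0))-C$.
\end{remark}

\subsection{Entropies with a potential}

The criterion extends to the free energies of nonlinear Fokker-Planck equations.

\begin{theorem}\label{t:pot}
Let $d\ge2$, and let $f(x,u)=-g(u/\rho(x))-V(x)$ satisfy \eqref{h1}--\eqref{h3}. Here $g$ is as in \eqref{hom}, $\rho\in C^1(\overline\Omega)$ is a density, and $V\in C^2(\overline\Omega)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $g(\infty)=\infty$;
\item[(ii)] $\Omega=\mathbb T^d$;
\item[(iii)] $\partial\Omega$ is $C^1$ and $\partial V/\partial\nu\ge0$ on $\partial\Omega$.
\end{enumerate}
Then \eqref{inS} is global if and only if \eqref{W} or \eqref{H} holds.
\end{theorem}

\begin{proof}
Mark with the subscript $0$ the functionals of $f_0=-g(u/\rho)$, and put $r=u/\rho$. By Theorem \ref{t:dich}, we must show that \eqref{inS} is global for $f$ exactly when it is global for $f_0$. By Corollary \ref{c:main}, only sequences $u_n\to0$ in measure matter. Along them $\E$ and $\E_0$ are bounded away from $0$, by Lemma \ref{l:lecam}. The difference $\E-\E_0=\int uV\,dx+\mathrm{const}$ is bounded. For any $x_0\in\overline\Omega$, the triangle inequality gives
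\begin{equation}\label{pert}
\big|\sqrt{\DE}-\sqrt{\DE_0}\big|^2\le\int u\big((V-V(x_0))^2+|\nabla V|^2\big)\,dx\le C.
\end{equation}

Let $g(\infty)=\infty$. For each $t\ge1$ we have $\E_0(u_n)\ge g(t)\int\rho\,(r_n-t)_+\,dx\to g(t)$. So both entropies tend to infinity, and $\DE=o(\E)$ is equivalent to $\DE_0=o(\E_0)$.

Let $g(\infty)<\infty$. Both entropies are then bounded, so failure of \eqref{inS} means that the production tends to $0$ along some sequence $u_n\to0$ in measure. Let $x_0$ be a minimum point of $V$. Under (ii) or (iii), $\nabla V(x_0)=0$. If \eqref{inS} fails for $f_0$, the proof of Theorem \ref{t:two} gives spikes converging weakly to the Dirac mass at $x_0$, with $\DE_0\to0$. By \eqref{pert}, $\DE\to0$ as well.

Conversely, let $u_n\to0$ in measure and $\DE(u_n)\to0$. Put $P(s)=\int_0^stg'(t)\,dt$, which is finite since $\varphi(0)<\infty$. Integrating by parts and using (ii) or (iii),
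\[
\I=\I_0+2\int\rho\,\nabla P(r)\cdot\nabla V\,dx+\int u|\nabla V|^2\,dx\ge\I_0-C\int P(r)\,dx.
\]
For every $\ell>1$ we have $P(r)\le P(\min(r,\ell))+r(g(\infty)-g(\ell))$. Hence $\int P(r_n)\,dx\to0$, and $\I_0(u_n)\to0$. Next, the means $\bar f$ are bounded, because $-\varphi(0)\le rg(r)\le rg(\infty)$. Therefore
\[
\Rr_0\le\int u\,(g(r)-g(\infty))^2\,dx\le2\Rr+C\int_{[r\le\ell]}u\,dx+(g(\infty)-g(\ell))^2.
\]
Letting $n\to\infty$ and then $\ell\to\infty$, we get $\Rr_0(u_n)\to0$.
\end{proof}

\begin{remark}\label{r:drift}
Some hypothesis like (i)--(iii) is needed. On a bounded domain take $g=g_*$, constant $\rho$, and $V=\sigma x_1+\mathrm{const}$. Here $\sigma\ne0$ is small, and the constant is chosen so that \eqref{h2} holds. Neither \eqref{W} nor \eqref{H} is satisfied, yet \eqref{inS} is global.

Indeed, otherwise $\I(u_n)\to0$ for some $u_n\to0$ in measure, and then $\I_0(u_n)$ is bounded. We have $\I=\I_0+2\sigma\rho\int\partial_1P(r)\,dx+\sigma^2$. Since $\nabla P(r)=\sqrt r\,\nabla G(r)$, the contribution of $[r\le\ell]$ to the integral is at most $C(\I_0\int_{[r\le\ell]}u\,dx)^{1/2}$, which tends to $0$. The rest is $\int\partial_1P(\max(r,\ell))\,dx$. By the divergence theorem, its modulus is at most $C(P(\infty)-P(\ell))$. So $\liminf\I(u_n)\ge\sigma^2$, a contradiction.
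\end{remark}

\subsection{Examples}

\begin{corollary}[Power entropies]\label{c:power}
Let $d\ge1$ and $p\in\mathbb R$. For the power entropy of exponent $p$, inequality \eqref{inS} is global if and only if $p\le1/2$ or $p\ge1-1/d$.
\end{corollary}

\begin{proof}
The case $d=1$ follows from Theorem \ref{t:main}, so let $d\ge2$. If $p\le1/2$, then $g$ is bounded above and $\eps g(\eps)^2\ge c\,\eps^{2p-1}\ge c(1+\varphi(\eps))$ for small $\eps$. So \eqref{Q} holds. If $p>1/2$, then $\varphi(0)<\infty$, \eqref{H} fails, and $G(s)^2\asymp s^{2p-1}$ at infinity. For $p\ge1$, \eqref{W} clearly holds. For $1/2<p<1$, $g$ is bounded above, and \eqref{W} says that $\liminf\kappa(s)s^{2p-1}>0$. This is equivalent to $p\ge1-1/d$.
\end{proof}

The positive half of this corollary is due to Mielke and Zhu \cite{MZ}; the negative half is what we add.

In the excluded range the flow still decays uniformly, at the cost of a constant factor. To see this we follow the dual divergence, as was done in \cite{CCHHW} for the flow without transport. Let $1/2<p<1$, $q=1-p$ and $J=\int r^q\,d\pi$. Along a positive classical solution the transport term increases $J$, because $r^{q-1}$ and $f=(r^{-q}-1)/q$ both decrease in $r$. Hence
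\[
J'\ge1-J\int r^p\,d\pi\ge1-J.
\]
On the other hand, $J\le(\int\sqrt r\,d\pi)^{2q}\le(2\mu)^q$. Thus $\mu(u(t))\ge\frac12(1-e^{-t})^{1/q}$, and Theorem \ref{t:main} gives $\E(u(t))\le e^{-\gamma(t-1)}\E(u^0)$ with $\gamma>0$ independent of $u^0$.

The arctangential entropy considered in \cite{KV} corresponds to $g(s)=\frac12\log\frac{2s^2}{1+s^2}$. Here $G$ is bounded and $\eps g(\eps)^2\to0$, so \eqref{inS} is global only for $d=1$. Theorem \ref{t:flow} nevertheless gives a rate independent of the initial data in every dimension.

Finally, in the plane the threshold lies on the logarithmic scale. Let $d=2$ and $\beta>0$. Suppose that $g$ is bounded near $0$ and that $g'(s)=s^{-3/2}(\log s)^{\beta-1}$ for large $s$. Then $g$ is bounded and $G(s)\asymp(\log s)^\beta$, so \eqref{inS} is global if and only if $\beta\ge1/2$.

\begin{thebibliography}{99}

\bibitem{BR} F.~Barthe and C.~Roberto. Sobolev inequalities for probability measures on the real line. \emph{Studia Math.}, 159:481--497, 2003.

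\bibitem{CCHHW} J.~A. Carrillo, Y.~Chen, D.~Z. Huang, J.~Huang, and D.~Wei. Fisher-Rao gradient flow: geodesic convexity and functional inequalities. arXiv:2407.15693.

\bibitem{CJMTU} J.~A. Carrillo, A.~J\"ungel, P.~Markowich, G.~Toscani, and A.~Unterreiter. Entropy dissipation methods for degenerate parabolic problems and generalized Sobolev inequalities. \emph{Monatsh. Math.}, 133:1--82, 2001.

\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer, and F.-X. Vialard. An interpolating distance between optimal transport and Fisher-Rao metrics. \emph{Found. Comput. Math.}, 18:1--44, 2018.

\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon, and D.~Vorotnikov. A new optimal transport distance on the space of finite Radon measures. \emph{Adv. Differential Equations}, 21:1117--1164, 2016.

\bibitem{KV17} S.~Kondratyev and D.~Vorotnikov. Nonlinear Fokker-Planck equations with reaction as gradient flows of the free energy. arXiv:1706.08957.

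\bibitem{KV} S.~Kondratyev and D.~Vorotnikov. Spherical Hellinger-Kantorovich gradient flows. arXiv:1809.03430.

\bibitem{KV20} S.~Kondratyev and D.~Vorotnikov. Convex Sobolev inequalities related to unbalanced optimal transport. arXiv:1904.04112.

\bibitem{LM} V.~Laschos and A.~Mielke. Geometric properties of cones with applications on the Hellinger-Kantorovich space, and a new distance on the space of probability measures. arXiv:1712.01888.

\bibitem{LMS} M.~Liero, A.~Mielke, and G.~Savar\'e. Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures. \emph{Invent. Math.}, 211:969--1117, 2018.

\bibitem{LLN} Y.~Lu, J.~Lu, and J.~Nolen. Accelerating Langevin sampling with birth-death. arXiv:1905.09863.

\bibitem{LSW} Y.~Lu, D.~Slep\v{c}ev, and L.~Wang. Birth-death dynamics for sampling: global convergence, approximations and their asymptotics. arXiv:2211.00450.

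\bibitem{Maz} V.~G. Maz'ya. \emph{Sobolev spaces}. Springer, Berlin, 1985.

\bibitem{MZ} A.~Mielke and J.-J. Zhu. Hellinger-Kantorovich gradient flows: global exponential decay of entropy functionals. arXiv:2501.17049.

\bibitem{Tru} N.~S. Trudinger. On imbeddings into Orlicz spaces and some applications. \emph{J. Math. Mech.}, 17:473--483, 1967.

\end{thebibliography}
\end{document}
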